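\documentclass[letterpaper,12pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\npar}[1]{\par\medskip\refstepcounter{theorem}\noindent\textbf{\thetheorem. #1}\ }
\numberwithin{equation}{theorem}

\def\k{\mathbf{k}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Susp{\mathbb{S}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
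\def\W{\mathcal{W}}
\def\sH{\mathsf{H}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fl{\mathfrak{l}}
\def\gl{\mathfrak{gl}}
\def\rU{\mathrm{U}}
\def\bas{\mathrm{bas}}
\def\hot{\mathbin{\hat\otimes}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\rmht}{ht}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Gelfand-Fuchs cohomology for smooth, Stein and affine supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
Let $\M$ be a supermanifold of dimension $(m,n)$, and let $\V_\M$ be the Lie superalgebra of global vector fields on it. In this paper we compute the algebra $H^\bullet(\V_\M,\k)$, for all $m$ and $n$, in each of the following settings.
\begin{enumerate}
\item[(S)] $\M$ is a real $C^\infty$ supermanifold and $\k=\RR$.
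\item[(H)] $\M$ is a complex supermanifold whose reduced manifold is Stein, and $\k=\CC$.
\item[(A)] $\M$ is a smooth affine supervariety over $\k=\CC$.
\end{enumerate}
In (S) and (H) cochains are required to be continuous for the Fr\'echet topology, and in (A) they are arbitrary. We write $M$ for the reduced manifold and $E$ for its normal bundle in $\M$, regarded as an ordinary vector bundle of rank $n$. Topological statements about a variety refer to its complex points.

\npar{The local problem.}
The cohomology of the Lie superalgebra $\V_{m,n}$ of formal vector fields is known. Let $X_{2\ell}$ be the part of the universal $\rU(m)$-bundle that lies over the $2\ell$-skeleton of the Schubert decomposition of $B\rU(m)$. It is empty for $\ell<0$. Let $\Susp$ denote suspension, with $\Susp\emptyset=S^0$.

\begin{atheorem}[Gelfand-Fuchs, Astashkevich-Fuchs, Pimenov]\label{athm_local}
For all $m,n\ge 0$,
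$$
H^\bullet(\V_{m,n},\k)\ \cong\ H^\bullet(\Susp^{2n}X_{2(m-n)},\k).
$$
\end{atheorem}

For $n=0$ see \cite{Fuks}, and for $m\le n$ see \cite{AF}; the case $m=0$ goes back to Fuchs-Leites and Koszul. Pimenov proved the case $n=1$ in \cite{P1}, where the general formula appears as a conjecture, and the remaining cases in \cite{P2}.

\npar{Ordinary manifolds.}
When $n=0$ the global problem is solved as well. The tangent bundle, complexified in the real case, determines a bundle over $M$ with fiber $X_{2m}$.

\begin{atheorem}[Haefliger, Bott-Segal, Hennion-Kapranov]\label{athm_even}
If $M$ is a compact smooth manifold or a smooth affine variety, then $H^\bullet(\V_M,\k)$ is the cohomology of the space of continuous sections of this bundle.
\end{atheorem}

The smooth case is in \cite{H1,BoS} and the affine case is in \cite{HK}. Open Riemann surfaces were treated in \cite{Kaw}. We are not aware of an earlier general result of this kind with $n>0$.

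\npar{Supermanifolds.}
Even to state such a result one needs an action of $K=\rU(m)\times\rU(n)$ on the space in theorem \ref{athm_local}. For $\ell=m-n\ge0$, view $B\rU(\ell)$ as the Grassmannian of $\ell$-planes and put
$$
X_{m,n}=\{(L,\phi)\mid L\in\sk_{2\ell}B\rU(\ell),\ \ \phi\colon L\oplus\CC^n\to\CC^m\text{ a unitary isomorphism}\}.
$$
For $m<n$ put $X_{m,n}=\emptyset$. The spaces $B\rU(\ell)$ and $B\rU(m)$ have the same $2\ell$-skeleton, so $X_{m,n}=X_{2\ell}$. In this description both factors of $K$ act, through $\CC^m$ and $\CC^n$. The group $K$ also acts on the unit sphere of $\CC^n$, and hence on the join
$$
Y_{m,n}=S^{2n-1}*X_{m,n}\ \cong\ \Susp^{2n}X_{2(m-n)}.
$$
Let $Y_\M\to M$ be the bundle with fiber $Y_{m,n}$ associated to the pair $(TM,E)$, complexified in case (S) and equipped with Hermitian metrics. Let $\Sect(Y_\M)$ be its space of continuous sections. Our main result is as follows.

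\begin{atheorem}\label{athm_main}
Let $\M$ be of type {\rm(S)}, {\rm(H)} or {\rm(A)}, of any dimension $(m,n)$. If $M$ has the homotopy type of a finite CW complex, then there is an isomorphism of graded algebras
$$
H^\bullet(\V_\M,\k)\ \cong\ H^\bullet(\Sect(Y_\M),\k).
$$
\end{atheorem}

The finiteness condition is automatic for compact manifolds and for affine varieties. Theorem \ref{thm_dolbeault} gives a version for complex supermanifolds that need not be Stein or split, and corollary \ref{cor_examples} lists some explicit answers.

The proof requires more local information than theorem \ref{athm_local} contains. Let $\g_0=\gl(m)\oplus\gl(n)$ and let $R$ be the ring of invariant polynomials on $\g_0$. For $(A_0,A_1)\in\g_0$ write
$$
\sum_i c_iz^i=\frac{\det(1+zA_0)}{\det(1+zA_1)},\qquad \sum_j b_jz^j=\det(1+zA_1).
$$
Then $R=\k[c_1,\dots,c_m,b_1,\dots,b_n]$, graded by $|c_i|=|b_i|=2i$. Let $J\subset R$ be the ideal generated by the monomials in $c_1,\dots,c_m$ of degree greater than $2(m-n)$, so that $J=R$ if $m<n$. Put $I=b_nJ$.

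\begin{atheorem}\label{athm_rel}
For all $m,n\ge0$ the Chern-Weil homomorphism induces an isomorphism
$$
R/I\ \cong\ H^\bullet(\V_{m,n},\g_0;\k).
$$
Moreover, the relative cochain algebra $C^\bullet(\V_{m,n},\g_0)$ and the Sullivan algebra of forms on the homotopy quotient $(Y_{m,n})_{hK}$ are both equivalent to $R/I$ as dg algebras over $R$.
\end{atheorem}

\npar{Outline of the proof.}
In section \ref{sec_gl} we read off the relative cohomology of $\gl(m,n)$ with coefficients in Schur functors from the work of Brundan and Stroppel \cite{BrS}. Together with Pimenov's description of the contributing diagrams, this bounds $H^\bullet(\V_{m,n},\g_0;\k)$ from above. In section \ref{sec_rel} we construct two homomorphisms out of the relative cochain algebra, one for each half of the join. They show that the bound is attained, and they determine the cochain algebra up to equivalence. Theorem \ref{athm_local} is not used, and is recovered in corollary \ref{cor_model}.

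In section \ref{sec_diag} we use the diagonal filtration of Gelfand and Fuchs \cite{GF} to show that an equivalence on the level of jets induces an equivalence of global cochain algebras. In section \ref{sec_global} this allows us to replace vector fields by differential forms with values in a minimal model of $Y_{m,n}$. The plan of that section is the one Haefliger followed for ordinary smooth manifolds \cite{H1,H2}. The use of $\D$-modules in this context follows \cite{BD,HK}.

\section{Recollections}

\npar{Dg algebras.}\label{par_dg}
A dg algebra is a $\ZZ$-graded supercommutative superalgebra with an odd differential of degree $1$. Signs are governed by parity alone. We call it \emph{ordinary} if it lives in non-negative degrees and parity equals degree modulo $2$. Two dg algebras are \emph{equivalent} if they are joined by a chain of quasi-isomorphisms.

For the homotopy theory of ordinary dg algebras we refer to \cite{FHT}. We write $A(Z)$ for the Sullivan forms on a space $Z$ with coefficients in $\k$. Since $R$ is free on cocycles, a map out of $R$ is determined up to homotopy by its effect on cohomology. Therefore two ordinary dg $R$-algebras are equivalent over $R$ as soon as they are related by an equivalence that is $R$-linear on cohomology.

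\npar{Schur functors.}
For a partition $\lambda$ we denote by $\lambda'$ its transpose, by $\rmht(\lambda)$ its number of rows, and by $\Sigma^\lambda$ the Schur functor. Let $\cH_{m,n}=\{\lambda\mid\lambda_{m+1}\le n\}$, and let $V$ be a super vector space of dimension $(m,n)$. Then $\Sigma^\lambda V\neq0$ exactly when $\lambda\in\cH_{m,n}$. In that case it is a simple $\gl(m,n)$-module of highest weight
$$
\bigl(\lambda_1,\dots,\lambda_m\mid\max(\lambda'_1-m,0),\dots,\max(\lambda'_n-m,0)\bigr)
$$
(\cite{Ser,BR}). For $\lambda\in\cH_{m,n}$ put
$$
a_{m,n}(\lambda)=\max\{j\le\min(m,n)\mid\lambda\in\cH_{m-j,n-j}\}.
$$
The Poincar\'e series of an evenly graded space $H$ is $\sum t^i\dim H^{2i}$. We write $(t)_a=(1-t)\cdots(1-t^a)$.

\npar{Lie superalgebra $\V_{m,n}$.}
This is the algebra of continuous derivations of $\hat S(V^*)=\k[[x_1,\dots,x_m,\xi_1,\dots,\xi_n]]$. The linear vector fields form the subalgebra $\g=\gl(V)=\gl(m,n)$, whose even part is $\g_0$. As a $\g$-module, the continuous dual is
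$$
\V_{m,n}^*=\bigoplus_{i\ge0}S^iV\otimes V^*.
$$
It is a rational representation of $G=GL(m)\times GL(n)$. Taking the even linear part of a vector field defines a $G$-equivariant projection $\pi\colon\V_{m,n}\to\g_0$.

\npar{Weil algebras.}\label{par_weil}
Let $\fl$ be one of the algebras $\V_{r,s}$, $\gl(r,s)$, or a direct sum of these, and let $\pi\colon\fl\to\h$ be the projection to its even linear part. The Weil algebra $\W(\fl)$ is the free dg algebra on $\Pi\fl^*$ placed in degree $1$. As an algebra it is free on the coordinates of the tautological odd element $\eta\in\W(\fl)\hot\fl$ and of its curvature $\Phi=d\eta+\frac12[\eta,\eta]$. Setting $\Phi=0$ gives the cochain algebra $C^\bullet(\fl)$. Thus homomorphisms of differential superalgebras $C^\bullet(\fl)\to T$ correspond to odd solutions $\omega\in T\hot\fl$ of the Maurer-Cartan equation $d\omega+\frac12[\omega,\omega]=0$.

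The $\h$-basic subalgebras are denoted $\W(\fl,\h)$ and $C^\bullet(\fl,\h)$. They are ordinary, because the parity automorphism of $\fl$ belongs to the algebraic group of $\h$. Let $X$ be $\W(\fl)$ or $C^\bullet(\fl)$. The connection $\pi(\eta)$ defines a map $\W(\h)\to X$, and hence the Chern-Weil homomorphism $S(\h^*)^\h\to X_\bas$. We use two standard facts due to H.~Cartan (see \cite{GS}).
\begin{enumerate}[label=\alph*)]
\item The induced map $(\W(\h)\otimes X)_\bas\to X_\bas$ is a quasi-isomorphism.
\item Filtering $(\W(\h)\otimes X)_\bas$ by the degree in $\W(\h)$ gives a spectral sequence with first layer $S(\h^*)^\h\otimes H^\bullet(X)$.
\end{enumerate}
In particular, $S(\h^*)^\h\to\W(\fl,\h)$ is a quasi-isomorphism.

\npar{Two relative complexes.}\label{par_two}
By the calculation of Gelfand and Fuchs (\cite[\S2.2]{Fuks}), the Chern-Weil homomorphism identifies the algebra $C^\bullet(\V_{\ell,0},\gl(\ell))$ with the quotient of $\k[c_1,\dots,c_\ell]$ by all elements of degree greater than $2\ell$.

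For $r\ge s$, the algebra $C^\bullet(\gl(r,s),\gl(r)\oplus\gl(s))$ consists of the invariant polynomials in a pair of maps $x\colon\k^s\to\k^r$, $y\colon\k^r\to\k^s$. The curvature of $\pi(\eta)$ is $-(xy,yx)$. By classical invariant theory this algebra is $\k[b_1,\dots,b_s]$. Since $\det(1-zxy)=\det(1-zyx)$, the classes $c_i$ with $i>0$ map to zero. In both examples the differential vanishes.

\section{Relative cohomology of $\gl(m,n)$}\label{sec_gl}
This section is only concerned with dimensions, so we may take $\k=\CC$.

\npar{Weight diagrams.}
Consider the category of finite-dimensional representations of the supergroup $GL(m,n)$ on which $(1,-1)\in G$ acts by parity. Its Ext groups are $\Ext^\bullet(V_1,V_2)=H^\bullet(\g,\g_0;V_2\otimes V_1^*)$ (see \cite{BKN}). To a dominant weight $(w_1,\dots,w_m\mid w'_1,\dots,w'_n)$ attach the sets
$$
\mathsf I=\{w_i-i+1\mid1\le i\le m\},\qquad\mathsf I'=\{j-m-w'_j\mid1\le j\le n\}.
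$$
Label an integer $\vee$ if it lies in both sets, $\times$ if it lies only in $\mathsf I$, $\circ$ if it lies only in $\mathsf I'$, and $\wedge$ otherwise.

We need the following consequences of \cite[Theorem 1.1]{BrS}. Two simple modules lie in the same block if and only if the labels $\times$ and $\circ$ occupy the same positions. A block with $a$ labels $\vee$ is equivalent to the principal block of $GL(a,a)$, and on simple modules the equivalence erases the labels $\times$ and $\circ$.

The absolute counterpart of the next statement is proved by a different method in \cite{P2}.

\begin{proposition}\label{prop_gl}
Let $\mu,\nu\in\cH_{m,n}$. The space $H^\bullet(\g,\g_0;\Sigma^\mu V\otimes\Sigma^\nu V^*)$ is zero if $\mu\neq\nu$. If $\mu=\nu$, it is evenly graded with Poincar\'e series $1/(t)_a$, where $a=a_{m,n}(\mu)$.
\end{proposition}

\begin{proof}
Let $\mathsf A=\{\mu_i-i+1\mid i\ge1\}$. Its complement in $\ZZ$ is $\{j-\mu'_j\mid j\ge1\}$. Put $s=\mu_{m+1}\le n$. For the highest weight of $\Sigma^\mu V$ we have $\mathsf I=\mathsf A\cap\ZZ_{>s-m}$ and
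$$
\mathsf I'=\{j-\max(\mu'_j,m)\mid 1\le j\le n\}=(\ZZ_{\le s-m}\setminus\mathsf A)\cup\{s-m+1,\dots,n-m\}.
$$
So the label of an integer $i$ is given by the table
$$
\begin{array}{c|ccc}
 & \ i\le s-m\ & \ s-m<i\le n-m\ & \ i>n-m\\ \hline
i\in\mathsf A & \wedge & \vee & \times\\
i\notin\mathsf A & \circ & \circ & \wedge
\end{array}
$$
The positions of $\circ$ and $\times$ determine $\mathsf A$, and therefore $\mu$. This proves the vanishing.

For $1\le j\le m$ there are at least $j$ labels $\vee$ if and only if $\mu_{m-j+1}\le n-j$. Hence their number is $a$. They become consecutive once $\circ$ and $\times$ are erased, as is also noted in \cite{BrS}. The corresponding $GL(a,a)$-module has highest weight $(w,\dots,w\mid-w,\dots,-w)$, so it is a power of the Berezinian. Its self-extensions are those of the trivial module, which by \ref{par_two} form the algebra $\k[b_1,\dots,b_a]$.
\end{proof}

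\begin{corollary}\label{cor_identity}
For all $m,n\ge0$,
$$
\sum_{\lambda\in\cH_{m,n}}\frac{t^{|\lambda|}}{(t)_{a_{m,n}(\lambda)}}=\frac1{(t)_m(t)_n}.
$$
\end{corollary}

\begin{proof}
Filter $\W(\g,\g_0)$ by the degree in $\Phi$. The first layer is the sum of the spaces $H^\bullet(\g,\g_0;S^p\g^*)$ shifted by $2p$, and $S^p\g^*=\bigoplus_{|\lambda|=p}\Sigma^\lambda V\otimes\Sigma^\lambda V^*$. By the proposition this layer is evenly graded, so the spectral sequence degenerates. It converges to $R$ by \ref{par_weil}.
\end{proof}

\section{Relative cohomology of $\V_{m,n}$}\label{sec_rel}
In this section $\V=\V_{m,n}$. We start with an upper bound. The diagrams $\tilde\lambda$ that occur in its proof were found in \cite{P1}.

\begin{lemma}\label{lemma_bound}
Let $n\ge1$. Then $\dim H^i(\V,\g_0;\k)\le\dim(R/I)^i$ for every $i$.
\end{lemma}

\begin{proof}
The spectral sequence of the subalgebra $\g\subset\V$ has first layer $H^\bullet(\g,\g_0;\Lambda^\bullet(\V/\g)^*)$. The coefficient module is the direct sum of the modules
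$$
\Lambda^{p_0}(V^*)\otimes\bigotimes_{i\ge2}\Lambda^{p_i}(S^iV\otimes V^*).
$$
Decompose such a module into summands $\Sigma^\mu V\otimes\Sigma^\nu V^*$, treating $V$ and $V^*$ as independent variables. With $p=\sum_{i\ge2}p_i$, Pieri's rules give
$$
|\mu|=\sum_{i\ge2}ip_i,\qquad|\nu|=p_0+p,\qquad\rmht(\mu)\le p,\qquad\rmht(\nu)\ge p_0.
$$
By proposition \ref{prop_gl} only the summands with $\mu=\nu$ contribute. For these $2p\le\sum ip_i=p_0+p\le2p$. Hence $p_0=p_2=p$, and $\mu$ has size $2p$ and height $p$. Thus $\mu=\tilde\lambda:=(\lambda_1+1,\dots,\lambda_p+1)$ for a partition $\lambda$ of $p$.

Each $\lambda$ occurs at most once. Indeed,
$$
\Lambda^p(S^2V\otimes V^*)=\bigoplus_{|\lambda|=p}\Sigma^{\lambda'}(S^2V)\otimes\Sigma^\lambda V^*,
$$
and the only constituent of $\Lambda^p\otimes\Sigma^\lambda$ of height $p$ is one copy of $\Sigma^{\tilde\lambda}$. So we need the multiplicity of $\Sigma^{\tilde\lambda}$ in $\Sigma^{\lambda'}\circ S^2$. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. The functor $(S^2)^{\otimes p}$ contains $f^\lambda$ copies of $\Sigma^{\lambda'}\circ S^2$. It contains at most $f^\lambda$ copies of $\Sigma^{\tilde\lambda}$, because a semistandard tableau of shape $\tilde\lambda$ and content $(2^p)$ consists of the column $1,\dots,p$ and a standard tableau of shape $\lambda$. The multiplicity is therefore at most $1$.

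For $s\ge1$ we have $\tilde\lambda\in\cH_{r,s}$ if and only if $\lambda\in\cH_{r,s-1}$, while $\tilde\lambda\in\cH_{r,0}$ if and only if $|\lambda|\le r$. It follows that $a_{m,n}(\tilde\lambda)=a_{m,n-1}(\lambda)$, except that for $|\lambda|\le m-n$ the two numbers are $n$ and $n-1$. So the first layer is evenly graded, and by corollary \ref{cor_identity} for $(m,n-1)$ its Poincar\'e series is bounded coefficientwise by
$$
\frac1{(t)_m(t)_{n-1}}+\sum_{|\lambda|\le m-n}t^{|\lambda|}\left(\frac1{(t)_n}-\frac1{(t)_{n-1}}\right)
=\frac1{(t)_m(t)_{n-1}}+\frac{t^n}{(t)_n}\sum_{|\lambda|\le m-n}t^{|\lambda|}.
$$
The two terms on the right are the Poincar\'e series of $R/(b_n)$ and of $(b_n)/b_nJ$.
\end{proof}

Next we construct the homomorphism that corresponds to the sphere in the join. Let $\V'=\V_{m,n-1}\subset\V$ and $\g_0'=\g_0\cap\V'$. The invariant polynomials on $\g'_0$ form the ring $R/(b_n)$. By \ref{par_weil}, the algebra $\W'=\W(\V',\g_0')$ is an $R$-algebra and $R/(b_n)\to\W'$ is a quasi-isomorphism.

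\begin{lemma}\label{lemma_lift}
Let $n\ge1$. The restriction map $C^\bullet(\V,\g_0)\to C^\bullet(\V',\g_0')$ lifts to a homomorphism of dg $R$-algebras $\alpha\colon C^\bullet(\V,\g_0)\to\W'$.
\end{lemma}

\begin{proof}
Let $\xi=\xi_n$, and let $\eta$ and $\Phi$ be the tautological elements for $\W(\V')$. Consider the odd element
$$
\omega=\partial_\xi+\eta-\xi\Phi\ \in\ \W(\V')\hot\V.
$$
The operator $\nabla=d+\eta$ has square $\Phi$ and supercommutes with $\Phi$, $\xi$ and $\partial_\xi$. Therefore
$$
(d+\omega)^2=\nabla^2-[\partial_\xi,\xi\Phi]=0.
$$
So $\omega$ defines a homomorphism of differential superalgebras $C^\bullet(\V)\to\W(\V')$. It commutes with the contractions by $\g'_0$, since $\iota_A\omega=A$ for $A\in\g_0'$. Hence it restricts to a map $\alpha\colon C^\bullet(\V,\g_0)\to\W'$.

Three kinds of generators of $C^\bullet(\V)$ have non-zero image: those dual to $\partial_\xi$, to $\V'$ and to $\xi\V'$. Their images have degrees $0$, $1$ and $2$. A relative cochain is invariant under $\xi\partial_\xi\in\g_0$, so each of its monomials with non-zero image has equally many factors of the first and third kinds. This shows that $\alpha$ preserves degrees. It also shows that after setting $\Phi=0$ only monomials in generators of the second kind survive. Thus $\alpha$ lifts the restriction map.

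Finally, $\pi(\omega)-\pi(\eta)$ takes values in the span of the fields $\xi\partial_{\xi_j}$ with $j<n$. The curvature of $\pi(\omega)$ is therefore block triangular, and its diagonal part is the curvature of $\pi(\eta)$. Invariant polynomials take the same value on both, so $\alpha$ is $R$-linear.
\end{proof}

\begin{theorem}\label{thm_rel}
The dg $R$-algebra $C^\bullet(\V,\g_0)$ is equivalent to $R/I$.
\end{theorem}

\begin{proof}
For $n=0$ this is \ref{par_two}, so let $n\ge1$. Suppose first that $m\ge n$. Separating the first $m-n$ even variables from the others gives subalgebras
$$
\V_{m-n,0}\oplus\gl(n,n)\subset\V,\qquad\V_{m-n,0}\oplus\gl(n,n-1)\subset\V'.
$$
By \ref{par_two}, their cochain algebras relative to the even linear parts are $R/J$ and $R/(J,b_n)$. Restriction of cochains and lemma \ref{lemma_lift} give a commutative square of dg $R$-algebras
$$
\begin{array}{ccc}
C^\bullet(\V,\g_0)&\stackrel{\alpha}{\longrightarrow}&\W'\\[2pt]
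\downarrow&&\downarrow\\[2pt]
R/J&\longrightarrow&R/(J,b_n).
\end{array}
$$
If $m<n$ we have the same square, with zero bottom row.

Let $Q=\W'\times_{R/(J,b_n)}R/J$. Multiplication by $b_n$ is injective on $R/J$, so $(b_n)\cap J=I$ and
\begin{equation}\label{equ_fiber}
R/I=R/(b_n)\times_{R/(J,b_n)}R/J.
\end{equation}
The bottom arrow of the square is surjective and $R/(b_n)\to\W'$ is a quasi-isomorphism. Hence $R/I\to Q$ is a quasi-isomorphism. In particular $R$ surjects onto $H^\bullet(Q)$, so the $R$-algebra map $C^\bullet(\V,\g_0)\to Q$ is surjective on cohomology. By lemma \ref{lemma_bound} it is a quasi-isomorphism.
\end{proof}

For the topological side we identify $R$ with $H^\bullet(BK,\k)$. The $b_j$ become the Chern classes of the second universal bundle, and the $c_i$ become those of the first minus the second. Choose representing cocycles, so that we have a quasi-isomorphism $R\to A(BK)$.

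\begin{proposition}\label{prop_top}
The space $Y_{m,n}$ is $2m$-connected, and the dg $R$-algebra $A((Y_{m,n})_{hK})$ is equivalent to $R/I$.
\end{proposition}

\begin{proof}
For $n\ge1$ we have $(S^{2n-1})_{hK}\simeq B\rU(m)\times B\rU(n-1)$, with model $R/(b_n)$. This settles the case $m<n$. Let $\ell=m-n\ge0$ and $X=X_{m,n}$. The space $X$ is the homotopy fiber of $\sk_{2\ell}B\rU(m)\to B\rU(m)$, and the remaining cells have dimension at least $2\ell+2$. So $X$ is $2\ell$-connected and $Y_{m,n}$ is $2m$-connected.

The group $\rU(m)$ acts freely on $X$, and $\rU(n)$ acts trivially on the quotient. Hence $X_{hK}\simeq\sk_{2\ell}B\rU(\ell)\times B\rU(n)$. The isomorphism $\phi$ shows that $c_i$ pulls back to $c_i(L)$, so the cohomology is $R/J$. This space is formal: polynomial forms on a triangulation of the skeleton vanish above degree $2\ell$, so any choice of Chern cocycles defines a quasi-isomorphism from its cohomology ring. By \ref{par_dg}, $A(X_{hK})$ is equivalent to $R/J$ over $R$. This settles the case $n=0$.

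For $n\ge1$, the Eilenberg-Moore theorem shows that $(S^{2n-1}\times X)_{hK}$, together with its two projections, is modelled by the derived tensor product of $R/(b_n)$ and $R/J$ over $R$. This is $R/(J,b_n)$, because $b_n$ is not a zero divisor in $R/J$. The join is the homotopy pushout of $S^{2n-1}\leftarrow S^{2n-1}\times X\to X$. Its homotopy quotient is therefore modelled by the fiber product (\ref{equ_fiber}).
\end{proof}

This completes the proof of theorem \ref{athm_rel}.

\npar{The minimal model.}\label{par_model}
Let $N=(R\otimes S(U),d_N)$ be the minimal Sullivan model of $R\to R/I$, which is defined over $\QQ$. The ideal $I$ vanishes in degrees below $2m+2$. So $U$ is finite-dimensional in each degree and is concentrated in degrees at least $2m+1$. Choose a homogeneous basis $u_1,u_2,\dots$ of $U$, of non-decreasing degrees, and let $N_s$ be the $R$-subalgebra generated by $u_1,\dots,u_s$. Then $d_Nu_s\in N_{s-1}$. By proposition \ref{prop_top}, the dg algebra $S(U)=\k\otimes_RN$ is a model of $Y_{m,n}$.

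\begin{corollary}\label{cor_model}
There is a quasi-isomorphism of dg $R$-algebras
$$
f\colon N\to(\W(\g_0)\otimes C^\bullet(\V))_\bas.
$$
The map $f_0\colon S(U)\to C^\bullet(\V)$ obtained from it by augmenting $\W(\g_0)$ is a homotopy equivalence of complexes of $G$-modules, where $G$ acts trivially on $S(U)$.
\end{corollary}

\begin{proof}
The target of $f$ is equivalent to $R/I$ by \ref{par_weil}(a) and theorem \ref{thm_rel}. Since $N$ is cofibrant over $R$, the map $f$ exists. Filter $N$ by the degree in $R$, and filter the target as in \ref{par_weil}(b). On first layers $f$ induces $1\otimes H^\bullet(f_0)$. The cone of $f$ is acyclic, and has a spectral sequence with $E_1^{pq}\cong R^p\otimes H^q(\mathrm{Cone}\,f_0)$. A non-zero class of lowest degree in the column $p=0$ would survive, so $f_0$ is a quasi-isomorphism. It is an equivariant homotopy equivalence because rational $G$-modules are semisimple.
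\end{proof}

\section{The diagonal filtration}\label{sec_diag}
In this section $M$ is a smooth manifold, a Stein manifold or a smooth affine variety. Functions and bundles are smooth, holomorphic or algebraic accordingly. In the smooth case they may be real or complex valued.

Let $\cO_r$ and $\D_r$ be the rings of global functions and of differential operators of finite order on $M^r$; the index $r=1$ is omitted. We identify a vector bundle with its module of sections, which is finitely generated and projective. A prime on a space of sections denotes the continuous dual, or the full dual in the algebraic case.

\npar{Local $L_\infty$-algebras.}
Let $L=\bigoplus L^i$ be a graded super vector bundle on $M$, with each $L^i$ of finite rank. Put
$$
\B(L)=S_\cO\Bigl(\bigoplus_i\Diff(L^i,\cO)\Bigr),\qquad
C(L)=\bigoplus_{q\ge0}\Bigl(\bigoplus_{i_1,\dots,i_q}\Gamma(M^q,L^{i_1}\boxtimes\dots\boxtimes L^{i_q})'\Bigr)_{S_q}.
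$$
These are the algebras of polynomial functions on jets of sections and on global sections of $L$. The first is the free supercommutative algebra in left $\D$-modules on the dual bundle of $L$. Let $\bar\B(L)$ be its augmentation ideal.

A \emph{local $L_\infty$-structure} on $L$ is a $\D$-linear differential $\delta$ which makes $\B(L)$ a dg algebra and preserves $\bar\B(L)$. A \emph{morphism} is a $\D$-linear map of dg algebras $\B(L_1)\to\B(L_2)$ that preserves the augmentation ideals. Both are given by families of polydifferential operators on sections. Substituting these operators into functionals makes $C(L)$ a dg algebra and gives a homomorphism $C(L_1)\to C(L_2)$.

\begin{proposition}\label{prop_diag}
If a morphism $\B(L_1)\to\B(L_2)$ is a homotopy equivalence of complexes of $\cO$-modules, then $C(L_1)\to C(L_2)$ is a quasi-isomorphism.
\end{proposition}

We first need a statement about supports. Let $F$ be a vector bundle on $M^q$ and put $\cE=\Gamma(M^q,F)'$. For a union of diagonals $Z\subset M^q$, let $\cE_Z$ be the space of functionals supported on $Z$. In the holomorphic and algebraic cases this means that the functional kills $\Gamma(\cI_Z^eF)$ for some $e$, where $\cI_Z$ is the ideal sheaf of $Z$. In the smooth case it has the usual meaning. Since compactly supported distributions have finite order, it is then equivalent to killing all sections that vanish to some fixed order along $Z$.

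\begin{lemma}\label{lemma_supp}
For two unions of diagonals $Z$ and $Z'$,
$$
\cE_{Z\cap Z'}=\cE_Z\cap\cE_{Z'},\qquad\cE_{Z\cup Z'}=\cE_Z+\cE_{Z'}.
$$
\end{lemma}

\begin{proof}
Near any point of $M^q$ there are smooth or holomorphic coordinates in which $Z$ and $Z'$ are unions of linear subspaces, and only finitely many arrangements occur.

In the smooth case the first equality is clear. The second follows by a partition of unity from \L{}ojasiewicz's theorem (\cite[Ch.~VII, \S1]{Mal}). It says that a distribution supported on the union of two regularly situated closed sets is a sum of distributions supported on each of them. Finite unions of linear subspaces are regularly situated, since the distance to $Z\cap Z'$ is at most a constant times the sum of the distances to $Z$ and $Z'$.

In the other two cases the functor $\Gamma$ is exact on coherent sheaves. The first equality holds because $\cI_Z^e+\cI_{Z'}^e$ contains a power of $\cI_{Z\cap Z'}$. By the Artin-Rees lemma, any given power of $\cI_{Z\cup Z'}$ contains $\cI_Z^e\cap\cI_{Z'}^e$ for large $e$. On a Stein manifold these exponents can be chosen globally, as there are finitely many local models. So an element of $\cE_{Z\cup Z'}$ is a functional on
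$$
\Gamma(F/(\cI_Z^e\cap\cI_{Z'}^e)F)=\ker\Bigl(\Gamma(F/\cI_Z^eF)\oplus\Gamma(F/\cI_{Z'}^eF)\to\Gamma(F/(\cI_Z^e+\cI_{Z'}^e)F)\Bigr).
$$
It extends to the direct sum. In the Stein case this uses the open mapping and Hahn-Banach theorems.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop_diag}]
Let $Z_r\subset M^q$ be the set of tuples with at most $r$ distinct entries. Let $\cF_r\subset C(L)$ consist of the cochains whose components are supported on the sets $Z_r$, with $\cF_0=\k$. This increasing filtration is exhaustive. We will describe its quotients in terms of $\bar\B=\bar\B(L)$.

Fix $F=L^{i_1}\boxtimes\dots\boxtimes L^{i_q}$. A surjection $\sigma\colon\{1,\dots,q\}\to\{1,\dots,r\}$ defines a diagonal $\Delta_\sigma\cong M^r$. Two different diagonals of this form meet inside $Z_{r-1}$. By lemma \ref{lemma_supp},
\begin{equation}\label{equ_strata}
\cE_{Z_r}/\cE_{Z_{r-1}}=\bigoplus_{\sigma\bmod S_r}\cE_{\Delta_\sigma}/\cE_{\Delta_\sigma\cap Z_{r-1}}.
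\end{equation}
Let $\cP_\sigma$ be the left $\D_r$-module of maps $\Gamma(F)\to\cO_r$ given by a differential operator followed by restriction to $\Delta_\sigma$. A section of $\sigma$ gives a retraction $M^q\to\Delta_\sigma$. Let $\cJ_e$ be the vector bundle on $\Delta_\sigma$ of $e$-jets of sections of $F$ along the fibers of this retraction. Then
$$
\cP_\sigma=\D_r\otimes_{\cO_r}\varinjlim\cJ_e^*,
$$
so $\cP_\sigma$ is flat over $\D_r$. The maps $\Gamma(F)\to\Gamma(\cJ_e)$ are surjective, and therefore
$$
\cE_{\Delta_\sigma}=\varinjlim\Gamma(\cJ_e)'=\cO_r'\otimes_{\cO_r}\varinjlim\cJ_e^*=\cO_r'\otimes_{\D_r}\cP_\sigma.
$$
The set $\Delta_\sigma\cap Z_{r-1}$ is the union of all proper diagonals of $M^r$. A functional on $\Gamma(\cJ_e)$ is supported on this set if and only if the corresponding functional on $\Gamma(F)$ is. Let $\cQ_r$ be the right $\D_r$-module obtained from $\cO_r'$ by factoring out the functionals supported on this set. Since $\cJ_e$ is a direct summand of a trivial bundle, the summand of (\ref{equ_strata}) indexed by $\sigma$ is $\cQ_r\otimes_{\D_r}\cP_\sigma$.

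Summing the modules $\cP_\sigma$ over all $q$, $\sigma$ and $F$ and taking $S_q$-coinvariants gives $\bar\B^{\boxtimes r}$. We conclude that
\begin{equation}\label{equ_gr}
\cF_r/\cF_{r-1}\ \cong\ \bigl(\cQ_r\otimes_{\D_r}\bar\B^{\boxtimes r}\bigr)_{S_r}.
\end{equation}
This isomorphism is induced by the map $\cO_r'\otimes_{\D_r}\bar\B^{\boxtimes r}\to C(L)$ that evaluates $r$ elements of $\bar\B$ on a section of $L$ and applies a functional to the resulting function on $M^r$. That map commutes with differentials and with morphisms. Hence the $\cF_r$ are natural subcomplexes, and (\ref{equ_gr}) is a natural isomorphism of complexes.

A flat left $\D_r$-module $\cP$ has the finite flat Spencer resolution, with terms $\D_r\otimes_{\cO_r}\Lambda^jT_{M^r}\otimes_{\cO_r}\cP$. It stays exact after tensoring with $\cQ_r$. The terms of $\bar\B^{\boxtimes r}$ are flat. So $\cQ_r\otimes_{\D_r}\bar\B^{\boxtimes r}$ is naturally quasi-isomorphic to the total complex of a bicomplex with the finitely many columns
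$$
\cQ_r\otimes_{\cO_r}\Lambda^jT_{M^r}\otimes_{\cO_r}\bar\B^{\boxtimes r}.
$$
Since $\B=\cO\oplus\bar\B$, our morphism is an $\cO$-linear homotopy equivalence on $\bar\B$, and hence a homotopy equivalence on every column. It is therefore a quasi-isomorphism on (\ref{equ_gr}), on each $\cF_r$, and on their union.
\end{proof}

\section{Cohomology of $\V_\M$}\label{sec_global}
Let $\M$ be as in theorem \ref{athm_main}. The obstructions to splitting a supermanifold lie in the first cohomology of vector bundles on $M$ (\cite[Ch.~4, \S2]{Man}), so $\M$ is split. Its tangent sheaf $\T$ is then a super vector bundle on $M$, and the bracket is a bidifferential operator. Placing $\Pi\T$ in degree $-1$ gives a local $L_\infty$-algebra $L_\M$ with
$$
C(L_\M)=C^\bullet(\V_\M).
$$
In cases (S) and (H) this equality is the kernel theorem.

Let $\Omega$ be the de Rham algebra of $M$. For any local $L_\infty$-algebra $L$, the $\D$-module structure makes $\Omega\B(L)=\Omega\otimes_\cO\B(L)$ a dg algebra with differential $d+\delta$.

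\npar{Formal geometry.}\label{par_formal}
We use the construction of Gelfand and Kazhdan \cite{GK}. The infinite jets of functions on $\M$ form a bundle of algebras on $M$ with fiber $\hat S(V^*)$. It carries a canonical flat connection, for which jets of functions are horizontal. Its structure group is an extension of $G$ by a pro-unipotent group. Since vector bundles on $M$ have no first cohomology, the structure group reduces to $G$. The resulting principal bundle $P$ is the frame bundle of the pair $(TM,E)$.

The flat connection is given by a $G$-equivariant $1$-form $\omega_P$ on $P$ with values in the even part of $\V_{m,n}$, such that
$$
d\omega_P+\tfrac12[\omega_P,\omega_P]=0,\qquad\iota_A\omega_P=A\quad(A\in\g_0).
$$
The form $\pi(\omega_P)$ is a principal connection. Its Chern-Weil homomorphism makes $\Omega$ an $R$-algebra.

\begin{lemma}\label{lemma_phi}
There is a homomorphism of dg $R$-algebras $\varphi\colon N\to\Omega\B(L_\M)$ whose reduction modulo forms of positive degree gives an $\cO$-linear homotopy equivalence $\varphi_0\colon\cO\otimes S(U)\to\B(L_\M)$.
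\end{lemma}

\begin{proof}
The jets of vector fields form the bundle $P\times_G\V_{m,n}$. So the complex $\B(L_\M)$ is associated to $P$ and the complex of $G$-modules $C^\bullet(\V_{m,n})$. Taking the jet of a vector field defines an odd element $\tau$ of degree $1$ in $(\Omega(P)\otimes_\cO\B(L_\M))\hot\V_{m,n}$. Jets are horizontal and compatible with the bracket, that is,
$$
d\tau+[\omega_P,\tau]=0,\qquad\delta\tau+\tfrac12[\tau,\tau]=0.
$$
Thus $\omega_P+\tau$ satisfies the Maurer-Cartan equation for $d+\delta$. Together with the connection $\pi(\omega_P)$ it defines a homomorphism
$$
\W(\g_0)\otimes C^\bullet(\V_{m,n})\to\Omega(P)\otimes_\cO\B(L_\M)
$$
that commutes with $G$ and with contractions. Pass to basic elements and compose with the map $f$ of corollary \ref{cor_model} to obtain $\varphi$. Then $\varphi_0$ is the map of associated bundles induced by the equivariant homotopy equivalence $f_0$.
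\end{proof}

\npar{Forms with values in the model.}\label{par_LU}
Let $L_U=\Lambda^\bullet T^*M\otimes U^*$, where $\Lambda^jT^*M\otimes(U^i)^*$ has degree and parity $j-i$. From now on the only bound on $j$ that we use is $j\le2m$. By \ref{par_model} it implies that $\B(L_U)$ is generated in positive degrees.

Pairing with $u\in U$ is an operator of order zero from $L_U$ to forms, so it is an element $\epsilon(u)\in\Omega\B(L_U)$ of degree $|u|$. Extend $\epsilon$ to a map of $R$-algebras $N\to\Omega\B(L_U)$. The components of the elements $\epsilon(u)$ freely generate $\B(L_U)$ as an algebra in $\D$-modules. Hence there is a unique $\D$-linear derivation $\delta$ such that
\begin{equation}\label{equ_delta}
(d+\delta)\,\epsilon(u)=\epsilon(d_Nu),\qquad u\in U.
\end{equation}
It anticommutes with $d$, so $d_N^2=0$ gives $\delta^2=0$. Thus $L_U$ is a local $L_\infty$-algebra. By the same freeness, any homomorphism of dg $R$-algebras $N\to\Omega\B(L)$ is obtained from $\epsilon$ by a unique morphism $\B(L_U)\to\B(L)$. Augmentation ideals are preserved for degree reasons.

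We introduce an auxiliary grading. Give $u\in U$, and all generators that come from it, the \emph{weight} $2-|u|$, and give $R$ and $\Omega$ weight $0$. Only finitely many weights occur in each degree of $\B(L_U)$ and $C(L_U)$. Consider a term $r\,u_{i_1}\cdots u_{i_p}$ of $d_Nu$, with $r\in R$. Its weight exceeds that of $u$ by $2p+|r|-3$. This number is positive if $p\ge2$. It is also positive if $p=1$, because then $|r|\ge2$ by minimality. If $p=0$, then $|r|\ge2m+2$ and $r$ maps to zero in $\Omega$. Hence $\delta=\delta_0+\delta_1$, where $\delta_0$ is induced by the de Rham differential and preserves weights, while $\delta_1$ raises them.

\begin{lemma}\label{lemma_compare}
The morphism defined by $\varphi$ induces a quasi-isomorphism $C(L_U)\to C^\bullet(\V_\M)$.
\end{lemma}

\begin{proof}
The map $\varphi_0$ is the composition of this morphism with the reduction $\epsilon_0\colon\cO\otimes S(U)\to\B(L_U)$ of $\epsilon$. By lemma \ref{lemma_phi} and proposition \ref{prop_diag}, it is enough to show that $\epsilon_0$ is an $\cO$-linear homotopy equivalence.

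The complex $\Diff(\Lambda^\bullet T^*M,\cO)=\D\otimes_\cO\Lambda^\bullet TM$ is the Spencer resolution of $\cO$, and its terms are projective over $\cO$. So the inclusion of $\cO$ into it is an $\cO$-linear homotopy equivalence. This remains true after tensoring with $U$ and taking symmetric powers. Let $\partial$ be the differential of the cone of $\epsilon_0$. We have shown that the weight preserving part of $\partial$ has a weight preserving contraction $h$. Then $\partial h+h\partial$ is the identity plus an operator that raises weights, so it is invertible. Hence the cone is contractible.
\end{proof}

\npar{Haefliger's model.}
Choose homogeneous closed forms $a_i$ representing a basis of $H^\bullet(M,\k)$. We construct by induction Sullivan algebras $\k=\sH_0\subset\sH_1\subset\cdots$ and homomorphisms of dg $R$-algebras $\psi\colon N_s\to\Omega\otimes\sH_s$. The differential of $\sH_s$ will raise weights, and $\psi$ will not lower them.

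The element $\psi(d_Nu_s)$ is a cocycle in the subcomplex of $\Omega\otimes\sH_{s-1}$ spanned by weights greater than that of $u_s$. By the K\"unneth formula for this subcomplex,
$$
\psi(d_Nu_s)=\sum_i(-1)^{|a_i|}a_i\otimes z_i+dy,
$$
where the $z_i$ are cocycles, and $z_i$ and $y$ involve only such weights. To obtain $\sH_s$, adjoin generators $u_{si}$ of degree $|u_s|-|a_i|>0$ and of the same weight as $u_s$, and put
$$
du_{si}=z_i,\qquad\psi(u_s)=\sum_ia_i\otimes u_{si}+y.
$$
Let $\sH=\bigcup\sH_s$.

\begin{lemma}\label{lemma_small}
There is a quasi-isomorphism of dg algebras $C(L_U)\to\sH$.
\end{lemma}

\begin{proof}
The restriction of $\psi$ to $U$ is a section of $L_U$ with coefficients in $\sH$. Evaluating polynomial functionals on it gives a homomorphism $C(L_U)\to\sH$. It commutes with the differentials because $\psi$ satisfies the same equation (\ref{equ_delta}) as $\epsilon$.

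The weight filtrations are finite in each degree. The associated graded map is the sum over $q$ of the maps
$$
(\Omega(M^q)'\otimes U^{\otimes q})_{S_q}\to((H^\bullet(M,\k)^{\otimes q})^*\otimes U^{\otimes q})_{S_q},
$$
dual to the inclusions $H^\bullet(M,\k)^{\otimes q}\to\Omega(M^q)$ given by the forms $a_i$. These inclusions are quasi-isomorphisms by the K\"unneth formula and the smooth, holomorphic or algebraic de Rham theorem. So are their duals, since the continuous dual of an acyclic complex of Fr\'echet spaces is acyclic.
\end{proof}

The next lemma is a form of Haefliger's theorem on spaces of sections \cite{H2}. We include a proof adapted to our setting.

\begin{lemma}\label{lemma_sect}
The dg algebra $\sH$ is equivalent to $A(\Sect(Y_\M))$.
\end{lemma}

\begin{proof}
We use the derived mapping spaces of ordinary dg algebras, and show that both algebras corepresent the functor
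\begin{equation}\label{equ_functor}
T\mapsto\Map_R(R/I,A(M)\otimes T).
\end{equation}
Here $R$ acts on $A(M)$ through the map $M\to BK$ that classifies $(TM,E)$.

First, $\psi$ induces weak equivalences $\Map(\sH_s,T)\to\Map_R(N_s,\Omega\otimes T)$. Indeed, both spaces fiber over the corresponding spaces for $s-1$. Over a given point, the two fibers are the spaces of primitives of a cocycle in $H^\bullet(M,\k)\otimes T$ and of a cocycle in $\Omega\otimes T$. Up to translation by the image of $y$, the map between them is induced by the quasi-isomorphism $H^\bullet(M,\k)\otimes T\to\Omega\otimes T$. So it is a weak equivalence, and the claim follows by induction. In the limit, $\sH$ corepresents $\Map_R(R/I,\Omega\otimes T)$.

The dg algebras $\Omega$ and $A(M)$ are equivalent. The Chern-Weil class of $c_i$ or $b_i$ is $(-2\pi\sqrt{-1})^i$ times the topological class. In case (S) both classes vanish for odd $i$, and the factor is real for even $i$. Thus in all cases the two maps $R\to H^\bullet(M,\k)$ differ by rescaling the generators of $R$ by non-zero elements of $\k$. Such an automorphism preserves the monomial ideal $I$. By \ref{par_dg}, $\sH$ corepresents (\ref{equ_functor}).

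Now let $Z_s$ be the rational space with model $N_s$, so that $Z_0$ is the rationalization of $BK$. For a fibration $Z\to Z_0$, let $\Gamma(Z)$ be the space of lifts of $M\to Z_0$ to $Z$. Evaluation $M\times\Gamma(Z)\to Z$ and the K\"unneth formula give a natural map
\begin{equation}\label{equ_eval}
\Map(A(\Gamma(Z)),T)\to\Map_R(A(Z),A(M)\otimes T).
\end{equation}
It is an equivalence for $Z=Z_0$. It is also an equivalence for $Z=Z_0\times K(\QQ,j)$ with $j\ge2m+2$. In that case $\Gamma(Z)\simeq\prod_iK(\QQ,j-|a_i|)$ by Thom's theorem, and both sides are the space of cocycles of degree $j$ in $H^\bullet(M,\k)\otimes T$. Note that this $\Gamma(Z)$ is simply connected.

The space $Z_s$ is a homotopy fiber product of $Z_{s-1}$ and $Z_0$ over $Z_0\times K(\QQ,|u_s|+1)$. The functor $\Gamma$ preserves this fiber product. By the Eilenberg-Moore theorem, $A$ turns both it and its image under $\Gamma$ into homotopy pushouts. By induction, (\ref{equ_eval}) is an equivalence for every $Z_s$. So (\ref{equ_functor}) is corepresented by the homotopy colimit of the algebras $A(\Gamma(Z_s))$.

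Finally, proposition \ref{prop_top} gives compatible maps $(Y_{m,n})_{hK}\to Z_s$ over $BK\to Z_0$, and hence maps $\Sect(Y_\M)\to\Gamma(Z_s)$. The fibers of the bundles involved are $2m$-connected, and $M$ is a manifold of real dimension at most $2m$ with finite homotopy type. So these section spaces are connected and nilpotent, and their formation commutes with fiberwise rationalization (\cite{Mol}). On fibers, our maps induce isomorphisms of rational homotopy groups in a range that exhausts all degrees as $s$ grows. The same then holds for the section spaces, and so for their cohomology. Thus the homotopy colimit is $A(\Sect(Y_\M))$.
\end{proof}

\begin{proof}[Proof of theorem \ref{athm_main}]
Lemmas \ref{lemma_compare}, \ref{lemma_small} and \ref{lemma_sect} give equivalences of dg algebras
$$
C^\bullet(\V_\M)\ \longleftarrow\ C(L_U)\ \longrightarrow\ \sH\ \simeq\ A(\Sect(Y_\M)).
$$
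The theorem follows by passing to cohomology.
\end{proof}

\begin{corollary}\label{cor_examples}
Let $\M$ be as in theorem \ref{athm_main}, with $m\ge1$.
\begin{enumerate}[label=\alph*)]
\item Each space $H^i(\V_\M,\k)$ is finite-dimensional, and it vanishes for $0<i\le m$.
\item If $m<n$, then $H^\bullet(\V_\M,\k)$ is the free graded commutative algebra on $\bigoplus_jH_j(M,\k)$, with $H_j(M,\k)$ placed in degree $2n-1-j$.
\item If $n\ge1$, the bundles $TM$ and $E$ have the same rational Chern classes, and $c_n(E)=0$ rationally, then $H^\bullet(\V_\M,\k)\cong H^\bullet(\Map(M,Y_{m,n}),\k)$. In case {\rm(S)} the bundles are complexified.
\item The Lie superalgebra of all derivations of the superalgebra of differential forms on $M$ has the cohomology of $\Map(M,\Susp^{2m}\rU(m))$.
\end{enumerate}
\end{corollary}

\begin{proof}
In all three settings $|a_i|\le m$. So $\sH$ has finitely many generators in each degree and none in degrees up to $m$, which gives (a). If $m<n$, then $N$ has a single generator $u$ with $d_Nu=b_n$, and $b_n$ maps to zero in $\Omega$. So we may take $\sH$ with zero differential, which gives (b).

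The generators of $I$ lie in the subring $\k[c_1,\dots,c_m,b_n]$. Therefore the functor (\ref{equ_functor}) depends on the map $M\to BK$ only through the images of these classes. Under the assumptions of (c) they are the same as for the constant map. Part (d) is the case $E=TM$ of (c), where $c_m(E)=0$ for degree reasons.
\end{proof}

\npar{General complex supermanifolds.}
Theorem \ref{athm_main} fails as stated without the Stein condition, since a compact curve of genus at least $2$ has no holomorphic vector fields. For an arbitrary complex supermanifold $\M$ we consider instead the Dolbeault dg Lie superalgebra $\Omega^{0,\bullet}(\T)$.

It is defined using local splittings. The transition maps are holomorphic differential operators, so they extend to $(0,j)$-forms. They preserve the finite filtration by powers of the ideal generated by odd functions, and have order zero on the associated graded. A partition of unity therefore identifies $\Omega^{0,j}(\T)$ with the sections of a smooth vector bundle. This identification and its inverse are locally differential operators of bounded order.

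After a shift we obtain a local $L_\infty$-algebra $L_{\bar\partial}$ on the smooth manifold $M$, with complex valued functions. The algebra $C(L_{\bar\partial})$ consists of the \emph{polynomial} cochains of $\Omega^{0,\bullet}(\T)$, that is, finite sums of continuous multilinear cochains. The next theorem is about these, and makes no claim about the completed cochain algebra.

\begin{theorem}\label{thm_dolbeault}
Let $\M$ be any complex supermanifold such that $M$ has the homotopy type of a finite CW complex. Then there is an isomorphism of graded algebras
$$
H^\bullet(C(L_{\bar\partial}))\ \cong\ H^\bullet(\Sect(Y_\M),\CC).
$$
\end{theorem}

\begin{proof}
Let $\Omega$ be the algebra of smooth complex forms on $M$. Their degrees are at most $2m$, so everything from \ref{par_LU} to lemma \ref{lemma_sect} applies once we have lemma \ref{lemma_phi} for $L_{\bar\partial}$.

In \ref{par_formal} use the bundle of holomorphic jets and a smooth reduction to $G$. Let $\tau$ send a $\T$-valued $(0,j)$-form to its jet in the holomorphic directions, which is a $(0,j)$-form with values in $P\times_G\V_{m,n}$. This operation preserves brackets and intertwines $\bar\partial$ with $d+[\omega_P,-]$. So $\omega_P+\tau$ again satisfies the Maurer-Cartan equation and defines $\varphi$. The map $\varphi_0$ is now the composition
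$$
\cO\otimes S(U)\longrightarrow P\times_GC^\bullet(\V_{m,n})\longrightarrow\B(L_{\bar\partial}).
$$
The first arrow is a homotopy equivalence as before.

In a coordinate chart, the second arrow is induced by the projection of dg Lie superalgebras $\V_{m,n}\hot\CC[[\bar z]][d\bar z]\to\V_{m,n}$. It is the inclusion of the cochains of degree zero for the grading by total degree in $\bar z$ and $d\bar z$. Contraction with $\sum\bar z_i\partial_{\bar z_i}$ is a derivation of the bracket, and its commutator with $\bar\partial$ is this grading. It therefore contracts all the other homogeneous components. So the cone of the second arrow has local $\cO$-linear contractions, which raise the order of differential operators by a bounded amount. A partition of unity combines them into a global contraction.
\end{proof}

\end{document}
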